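# Exponential $f(R,T)$ cosmology from the big bang to de Sitter space – Exact solution and universes without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we solve the dust cosmology of $f(R,T)=R+\alpha e^{\beta T}$ gravity. We obtain the flat Friedmann solution by quadratures, prove that it passes exactly once from deceleration to acceleration when $\alpha>0$, and classify its five possible fates. We then remove the assumption of homogeneity. Whenever the effective squared sound speed tends to a value $K<2/3$, every analytic metric on every closed three-manifold, taken at a large enough scale, generates an exact universe that runs from a big bang to a geodesically complete de Sitter phase. Its deceleration parameter stays uniformly close to the Friedmann one and changes sign once at each point. The result includes negative $K$, where the equations are not hyperbolic, and $1/3<K<2/3$, where we prove that the dust approaches the speed of light. It covers all the couplings that Ribeiro et al. explored numerically.

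*Keywords:* $f(R,T)$ gravity; cosmology; exact solutions; global existence

## I. Introduction

The expansion of the Universe is accelerating [1]. General Relativity (GR) describes this with a cosmological constant whose small value is unexplained, and this has motivated many extended theories of gravity. In $f(R,T)$ gravity [2], the action depends on the trace $T$ of the energy-momentum tensor as well as on the Ricci scalar $R$.

Ribeiro et al. [3] studied $f(R,T)=R+\alpha e^{\beta T}$. They integrated the flat dust equations numerically for $\alpha=1$ and $|\beta|\le 9.4$, fitted the scale factor, and found accelerated expansion. Moraes, Sahoo and Pacif [4] proposed a hybrid expansion law for the same model. Later works confronted numerical backgrounds and linear perturbations with data [5,6].

Separable models of this kind are GR with an effective fluid [7], so the rigorous theory of the Einstein–Euler equations is also relevant. Lifshitz and Khalatnikov gave formal inhomogeneous expansions at the big bang [8], and the corresponding solutions exist near the singularity for linear equations of state [9]. With a positive cosmological constant, Friedmann solutions are future stable when the squared sound speed lies in $[0,1/3]$ [10], including a class of nonlinear equations of state [11].

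Above $1/3$, Rendall [12] predicted an instability near the zeros of the fluid velocity. Global results are known when the velocity has no zeros [13], and for a symmetric test fluid on a fixed background [14]. For the coupled equations with such zeros, the most recent work that we know is numerical [15]. The exponential model lies largely outside these theorems. Its squared sound speed is negative for $\beta>0$, and exceeds $1/3$ for $\alpha=1$, $\beta=-9.4$.

In this article, we prove that the model yields a complete cosmic history, with no symmetry assumed. In Section II we solve and classify the flat homogeneous cosmology (Theorem 1). In Section III we construct the inhomogeneous universes (Theorem 2), which is our main result. Section IV contains our discussion.

## II. Homogeneous features of the exponential $f(R,T)$ model

We set $c=G=1$ and use the signature $(+,-,-,-)$. The field equations of Ref. [3] are

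$$G_{\mu\nu}=8\pi T_{\mu\nu}+\alpha e^{\beta T}\left[\tfrac12 g_{\mu\nu}+\beta(T_{\mu\nu}+pg_{\mu\nu})\right].\tag{1}$$

For dust, $p=0$, $T_{\mu\nu}=\rho u_\mu u_\nu$ and $T=\rho$. Define

$$\lambda=\frac{\alpha\beta}{16\pi},\qquad y=-\beta\rho,\qquad A=1+\lambda e^{-y}(3-2y),\qquad B=1+2\lambda e^{-y}.$$

Then Eq. (1) is exactly $G_{\mu\nu}=8\pi[(\varepsilon+P)u_\mu u_\nu-Pg_{\mu\nu}]$, with

$$P=-\frac{\alpha}{16\pi}e^{\beta\rho},\qquad \varepsilon+P=\rho B,\qquad \frac{d\varepsilon}{d\rho}=A.\tag{2}$$

The effective squared sound speed is

$$c^2=\frac{dP}{d\varepsilon}=-\frac{\lambda e^{-y}}{A}.\tag{3}$$

### A. Exact cosmological solution

For a flat Friedmann metric with scale factor $a$, let $H=\dot a/a$ and $q=-\ddot a a/\dot a^2$. The equations become

$$3H^2=8\pi\varepsilon,\qquad \dot H=-4\pi\rho B,\qquad A\dot\rho=-3H\rho B.\tag{4}$$

**Theorem 1.** *If $\alpha\le0$, no flat dust solution accelerates. If $\alpha>0$, there is exactly one expanding solution with $\rho\in C^1$ that starts at infinite density, up to a shift of $t$ and a rescaling of $a$. It is*

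$$t=\int_\rho^\infty\frac{A\,d\rho}{\rho B\sqrt{24\pi\varepsilon}},\qquad \ln a=-\frac13\int\frac{A\,d\rho}{\rho B},\qquad q=\frac{3\rho B}{2\varepsilon}-1.\tag{5}$$

*It starts with $q=1/2$. The parameter $q$ has exactly one zero, which is simple and occurs when $8\pi\rho=\alpha e^{\beta\rho}(1-\beta\rho)$. The fate of the solution is given in Table I.*

| Case | Coupling | Fate |
|---|---|---|
| I | $\lambda>-1/3$ | $\rho\to0$ and $H^2\to\alpha/6$ as $t\to\infty$ |
| II | $\lambda=-1/3$ | $\rho$ reaches $0$ in finite time |
| III | $-\sqrt e/2<\lambda<-1/3$ | $\ddot H$ diverges in finite time, with $a,H,\dot H,\rho$ finite |
| IV | $\lambda=-\sqrt e/2$ | $\dot H$ turns positive, then $\rho\to0$ and $H^2\to\alpha/6$ |
| V | $\lambda<-\sqrt e/2$ | $\rho\to-\ln(-2\lambda)/\beta>0$ and $H^2\to-4\pi/(3\beta)$ as $t\to\infty$ |

*Table I. Fates of the flat solution for $\alpha>0$.*

*Proof.* Eqs. (2) and (4) give $\ddot a/a=\alpha e^{\beta\rho}/4-H^2/2$, which settles $\alpha\le0$.

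Let $\alpha>0$. At high density $A,B>0$, $\varepsilon\to\infty$ and $P/\varepsilon\to0$. Separating variables in (4) gives (5). The time integral converges at infinite density, and $q\to1/2$ there. The density then decreases until $\rho$, $A$ or $B$ vanishes, and $\varepsilon=\rho B-P>0$ along the way.

If $\beta\ge0$, then $A,B>0$ for all $\rho\geq 0$. Let $\beta<0$. The function $e^{-y}(3-2y)$ decreases from $3$ to $0$ on $[0,3/2]$ and is negative afterwards. Hence $A>0$ on $y\ge0$ if $|\lambda|<1/3$. Otherwise $A$ has a single zero $y_A\ge0$, which is simple.

The function $B$ has a positive zero, $y_B=\ln(2|\lambda|)$, only if $|\lambda|>1/2$. Since $A(y_B)=y_B-1/2$, we have $y_B>y_A$ exactly when $|\lambda|>\sqrt e/2$. This gives the five cases:

- In cases I and V, $\rho B$ has a simple zero at which $A>0$. Both $t$ and $a$ diverge there, and $3H^2\to-8\pi P$.
- In case II, the zeros of $A$ and $\rho$ cancel, so $t$ stays finite.
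- In case III, $A$ vanishes first, at finite $t$, and $\dot\rho\to-\infty$. There $d(\rho B)/d\rho=|\lambda|e^{-y}\ne0$, so $\ddot H$ diverges.
- In case IV, the zeros of $A$ and $B$ cancel at $y=1/2$, and the solution crosses with $\dot\rho<0$. Afterwards $A,B<0$, so $H$ increases and $\rho\to0$ as $t\to\infty$.

Finally, $q=(\varepsilon+3P)/(2\varepsilon)$, and

$$\frac{d(\varepsilon+3P)}{d\rho}=1+\frac{\alpha\beta^2}{8\pi}\rho e^{\beta\rho}>0.$$

The quantity $\varepsilon+3P$ is positive at high density. It equals $2P<0$ where $\rho B=0$. At $y_A$ it equals $-(2y^2-y+2)/[|\beta|(3-2y)]<0$. It therefore has exactly one zero along the solution, and that zero is simple. ∎

### B. Properties of the de Sitter cases

In cases I and V, let $\rho_\infty$, $H_\infty$ and $K$ be the final values of $\rho$, $H$ and $c^2$. By (3),

$$K=-\frac{\lambda}{1+3\lambda}\quad\text{(case I)},\qquad K=\frac{1}{2\ln(2|\lambda|)-1}\quad\text{(case V)}.\tag{6}$$

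For $\beta>0$ we have $-1/3<c^2<0$. For $\beta<0$, the quantity $1/c^2=e^y/|\lambda|-3+2y$ increases with $y$, so $c^2$ rises in time from $0$ to $K$.

From now on we assume $\alpha>0$ and $K<2/3$, that is,

$$\lambda>-\tfrac29\qquad\text{or}\qquad\lambda<-\tfrac12e^{5/4}.\tag{7}$$

Define the effective number density $n=e^s$ and the enthalpy $\mu$ by

$$ds=\frac{d\varepsilon}{\varepsilon+P},\qquad \mu=\frac{\varepsilon+P}{n}.$$

Then $d\ln\mu=c^2ds$, and $\rho\mapsto s$ maps $(\rho_\infty,\infty)$ bijectively onto $\mathbb R$. A bar denotes the value on the solution (5), normalized by $\bar n=a^{-3}$.

We use the conformal time $\eta=\int_0^tdt/a$, and a prime denotes $\partial_\eta$, except on dummy variables of integration. We also set

$$\mathcal H=aH,\qquad M=-a^2\dot H=\frac{4\pi\bar\mu}{a},\qquad \Gamma(\eta)=\exp\int_0^\eta\max(3\bar c^2-1,0)\,\mathcal H\,d\eta'.$$

The nondecreasing function $\Gamma\geq 1$ will measure the growth of peculiar velocities.

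**Lemma 1.** *Under (7), the following hold.*

*(a) $c^2(s)$ extends to a bounded holomorphic function on a strip around the real axis.*

*(b) $c^2<2/3$ on the real axis, and either $\Gamma\equiv1$ or $c^2\ge0$ everywhere.*

*(c) $H$ decreases to $H_\infty>0$, and $0<1+q<3/2$. The range $(0,\eta_\infty)$ of $\eta$ is finite, and $\eta\mathcal H\to2$ as $\eta\to0$.*

*(d) $\int_0^{\eta_\infty}\Gamma\,d\eta<\infty$, and $\eta^2M\Gamma^3$ and $\Gamma/\mathcal H$ are bounded.*

*Proof.* (a) The case $\beta=0$ is trivial. Otherwise $dy/ds=yB/A$. Around each $y_0$ in the closed range of the solution, take a complex disc of radius $d_0$ if $\beta>0$, and $d_0(1+y_0)$ if $\beta<0$.

For small $d_0$, the function $c^2$ is uniformly bounded on these discs, and $|yB/A|$ is at most a constant times the radius. For bounded $y_0$ this follows from $A>0$ and compactness. For large $|y_0|$ it follows from $A\sim-2\lambda ye^{-y}$ when $\beta>0$, and from $A\to1$ when $\beta<0$. Hence $y(s)$ continues a uniform distance into the complex plane without leaving the discs.

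(b) This follows from the bounds on $c^2$ given after (6).

(c) Use $P<0<\varepsilon+P$, the limit $q\to1/2$, and the identity $(1/\mathcal H)'=q$.

(d) Near the big bang, $\Gamma=1$ and $\eta^2M=(1+q)\eta^2\mathcal H^2\to6$. If $K\le1/3$, then $\Gamma\equiv1$, and $M$ decreases because $d\ln M/d\ln a=-1-3\bar c^2$.

If $K>1/3$, then $a\bar\mu\Gamma$ is eventually constant. At late times we then have $M\propto a^{-2}\Gamma^{-1}$, $\Gamma\le Ca^{3K-1}$ and $d\eta\sim da/(H_\infty a^2)$. The claims follow from $3K-1<1$. ∎

## III. Exponential dependence and inhomogeneous cosmology

Let $\gamma$ be a real-analytic Riemannian metric on a closed three-manifold $\Sigma$, with connection $\nabla$ and scalar curvature $R_\gamma$. Analyticity is used only through the bounds

$$|\nabla^j\mathrm{Ric}(\gamma)|\le C\,j!\,(2r_0)^{-j}\qquad(j\ge0),\tag{8}$$

valid for some $r_0>0$. No closeness to a homogeneous metric is assumed. With $a(t)$ given by Theorem 1, we seek solutions of the form

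$$ds^2=dt^2-\ell^2a^2(t)\,b_{ij}(t,x)\,dx^idx^j,\qquad b=\gamma+h.\tag{9}$$

Let $H_{\rm loc}$ and $q_{\rm loc}$ be the Hubble and deceleration parameters of the local scale factor $a(\det b/\det\gamma)^{1/6}$.

**Theorem 2.** *Let $\alpha>0$ and assume (7). For every such $\gamma$ there are constants $\ell_0$ and $C$ such that, for all $\ell\ge\ell_0$, Eq. (1) has a smooth dust solution (9) on $(0,\infty)\times\Sigma$ with the following properties.*

*(i) $|h|\le C\ell^{-2}\eta^2$ at all times, and $\rho\to\infty$ uniformly as $t\to0$.*

*(ii) The spacetime is future causally geodesically complete. As $t\to\infty$, the expansion tensor of the slices tends to $H_\infty\delta^i_j$ and $\rho\to\rho_\infty$, uniformly on $\Sigma$.*

*(iii) On the whole spacetime, $|H_{\rm loc}/H-1|+|q_{\rm loc}-q|\le C\ell^{-2}$. For each $x$, the function $q_{\rm loc}(\cdot,x)$ changes sign exactly once.*

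*(iv) If $K\le1/3$, the speed of the dust relative to the slices never exceeds $C\ell^{-3}$. If $K>1/3$, this speed tends to $1$ at every $x$ with $|\nabla R_\gamma(x)|>C/\ell$, although it vanishes somewhere on every slice.*

The difficulty for $K>1/3$ is that the velocity grows like $\Gamma$ but keeps zeros, so the fluid develops structure on the scale $1/\Gamma$. We shall let the radius of analyticity shrink at exactly this rate. The accumulated loss of analyticity is then proportional to $\int\Gamma\,d\eta$, which is finite.

### A. Evolution equations

The unknowns are $U=(h,k,\chi,v)$, where $k=\frac12b^{-1}b'$, $\chi$ is a scalar and $v$ is a one-form. Put

$$\psi=\int_0^\eta\operatorname{tr}k\,d\eta',\qquad \delta=\chi-\psi,\qquad v^i=b^{ij}v_j,\qquad z=v^iv_i.$$

We parametrize the fluid by

$$n=a^{-3}e^\nu,\qquad \mu=\bar\mu\, m,\qquad \mu u_0=\bar\mu W,\qquad \mu u_i=\ell a\bar\mu\,v_i,$$

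where

$$m(\nu)=\exp\int_0^\nu c^2(\bar s+\xi)\,d\xi,\qquad W=\sqrt{m^2+z}.$$

The variable $\chi$ is defined by $e^\chi=a^3e^\psi nu^0$. Equivalently, $\nu$ is determined by

$$\nu+\ln(W/m)=\delta.\tag{10}$$

The equations $\partial_\mu(\sqrt{-g}\,nu^\mu)=0$ and $\partial_t(\mu u_i)=\partial_i(\mu u_0)$ become

$$\chi'=\ell^{-1}F,\qquad F=e^{-\chi}\nabla_i\!\left(e^\chi v^i/W\right),\tag{11}$$

$$(a\bar\mu v)'=\ell^{-1}a\bar\mu\,\nabla W.\tag{12}$$

Let $\hat g=\ell^2a^2b$ be the spatial metric and $\Theta=HI+k/a$ its expansion tensor. The spatial Ricci equations are

$$\dot\Theta^i{}_j+(\operatorname{tr}\Theta)\Theta^i{}_j+\mathrm{Ric}(\hat g)^i{}_j=8\pi(\varepsilon+P)\hat g^{il}u_lu_j+4\pi(\varepsilon-P)\delta^i_j.$$

We subtract the background and use $d(\varepsilon-P)=(1-c^2)n\mu\,ds$. This gives

$$h'=bk+k^Tb,\tag{13}$$

$$k'+2\mathcal Hk+\left[\mathcal H\psi'+M(1-\bar c^2)\psi\right]I=S,\tag{14}$$

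where

$$S=M(1-\bar c^2)\chi I-\ell^{-2}b^{-1}\mathrm{Ric}(b)-\psi'k+MQ,$$

$$Q^i{}_j=\frac{2e^\delta v^iv_j}{W}+\left[\int_0^\nu\big(1-c^2(\bar s+\xi)\big)e^\xi m(\xi)\,d\xi-(1-\bar c^2)\delta\right]\delta^i_j.$$

We regard $\nu$, $W$ and $Q$ as functions of $Z=(h,\delta,v)$. The function $Q$ and its first derivatives vanish at $\delta=v=0$, for every $h$.

The trace of (14) is $\psi''+5\mathcal H\psi'+3M(1-\bar c^2)\psi=\operatorname{tr}S$. Its homogeneous version has the solution $\psi=H$, because $\ddot H=-3H(1+\bar c^2)\dot H$. Its Green function is therefore

$$\mathcal G(\eta,\eta')=H(\eta)\,(a^5H)(\eta')\int_{\eta'}^\eta\frac{d\eta''}{(a^5H^2)(\eta'')}.$$

Since $H$ decreases and $a^5H$ increases, $0\le\mathcal G\le\eta$. Also

$$|\partial_\eta\mathcal G|\le1+(1+q)\mathcal H\eta=1+\sqrt{(1+q)M\eta^2}\le C.$$

With zero data at the big bang, and with TF denoting the trace-free part, we shall solve

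$$\begin{aligned}
h&=\int_0^\eta(bk+k^Tb)\,d\eta',&\qquad \chi&=\ell^{-1}\int_0^\eta F\,d\eta',\\
k^{\rm TF}&=\int_0^\eta\frac{a^2(\eta')}{a^2(\eta)}S^{\rm TF}d\eta',& \operatorname{tr}k&=\int_0^\eta\partial_\eta\mathcal G\,\operatorname{tr}S\,d\eta',\\
v&=\ell^{-1}\int_0^\eta\frac{(a\bar\mu)(\eta')}{(a\bar\mu)(\eta)}\nabla W\,d\eta'.
\end{aligned}\tag{15}$$

The kernel for $v$ is at most $\Gamma(\eta)/\Gamma(\eta')$. All the other kernels are bounded.

### B. Norms with a shrinking radius

We use the majorant $\varphi(\sigma)=\sum_{j\ge0}\sigma^j/(j+1)^2$, following Lax and Wagschal [16]. Coefficient by coefficient, $\varphi^2\ll C_0\varphi$ and $\varphi\ll4\varphi'$, where $C_0=4\pi^2/3$ and $\varphi'=d\varphi/d\sigma$. Set

$$r(\eta)=\frac{r_0}{\Gamma(\eta)},\qquad \sigma(\eta)=\frac{\int_0^\eta\Gamma\,d\eta'}{2\int_0^{\eta_\infty}\Gamma\,d\eta'}\le\frac12 .$$

Then $d\eta/r$ is a constant multiple of $d\sigma$. For a tensor field $f$ at time $\eta$, define

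$$|f|_0=\sup_{j\ge0}\,\sup_\Sigma\frac{r^j|\nabla^jf|}{\varphi^{(j)}(\sigma)},\qquad |f|_1=\sup_{j\ge0}\,\sup_\Sigma\frac{r^{j+1}|\nabla^jf|}{\varphi^{(j+1)}(\sigma)},$$

$$|f|_*=\Gamma^{-1}\sup_\Sigma|f|+|\nabla f|_1.$$

Note that $|f|_0\le\Gamma|f|_*$, and that $|\mathrm{Ric}(\gamma)|_0\le C$ by (8). Below, $\lesssim$ hides constants that do not depend on $\eta$, $\ell$ or $U$.

**Lemma 2.** *(a) For tensor products and their contractions,*

$$|f\tilde f|_0\lesssim|f|_0|\tilde f|_0,\qquad |f\tilde f|_1\lesssim|f|_0|\tilde f|_1,\qquad |\nabla f|_1\le|f|_0,\qquad |f|_1\le4r|f|_0.$$

*(b) Let $Jf=\int_0^\eta\mathcal K(\eta,\eta')f(\eta')\,d\eta'$, and take suprema over $\eta'\le\eta$. If $\mathcal K$ is bounded, then*

$$|Jf|_0\lesssim\int_0^\eta|f|_0\,d\eta',\qquad |Jf|_0\lesssim\sup|f|_1.$$

*If $|\mathcal K|\le\Gamma(\eta)/\Gamma(\eta')$, then*

$$|Jf|_*\lesssim\sup|f|_1,\qquad |Jf|_0\lesssim\Gamma\sup(|f|_1/\Gamma).$$

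*(c) Let $\Phi$ be an $O(3)$-equivariant function of tensors. Suppose that it is holomorphic and bounded by $L$ on the complex ball of radius $d$ about each value $Z(x)$. If $|\nabla Z|_1$ is small enough in terms of $d$, then $|\Phi(Z)|_0\lesssim L$.*

*Proof.* (a) Apply the Leibniz rule, with $\varphi^2\ll C_0\varphi$, its derivative $2\varphi\varphi'\ll C_0\varphi'$, and $\varphi\ll4\varphi'$.

(b) The first bound holds because $r$ decreases and $\sigma$ increases. The second follows from

$$\int_0^\eta r(\eta')^j|\nabla^jf|\,d\eta'\le\sup|f|_1\int_0^\eta\varphi^{(j+1)}(\sigma)\frac{d\eta'}{r}\lesssim\varphi^{(j)}(\sigma(\eta))\sup|f|_1.$$

The same integral gives the third bound. Indeed, for $j\ge1$ we have $r(\eta)^j\Gamma(\eta)/\Gamma(\eta')\le r(\eta')^j$, and for $j=0$ we have $1/\Gamma(\eta')=r(\eta')/r_0$. The fourth bound is the second one applied to $f/\Gamma$.

(c) Equivariance makes the chain rule valid for $\nabla$. By Faà di Bruno's formula and Cauchy's estimates, $r^j|\nabla^j\Phi(Z)|$ is at most the $j$-th derivative at $\xi=0$ of

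$$L\sum_{i\ge0}\Big[Cd^{-1}|\nabla Z|_1\big(\varphi(\sigma+\xi)-\varphi(\sigma)\big)\Big]^i.$$

Since $\varphi^i\ll C_0^{i-1}\varphi$ for $i\geq1$, this series is majorized by a constant times $L\varphi(\sigma+\xi)$. ∎

### C. The fluid at large velocity

We need to solve (10) uniformly, even when $v$ is large.

**Lemma 3.** *There is $d>0$ with the following property. Let $Z_0=(h_0,\delta_0,v_0)$ be real, with $|h_0|,|\delta_0|\le d$ and $|v_0|\le\Gamma$, and put $\langle v\rangle=1+|v_0|$. Then (10) has a unique real solution $\nu_0\le\delta_0$. It extends holomorphically to the complex ball of radius $d$ about $Z_0$, and on that ball*

$$|m|+|W_\delta|\lesssim1,\qquad \langle v\rangle\lesssim|W|\lesssim\langle v\rangle,\qquad |W_z|\lesssim\langle v\rangle^{-1},\qquad |Q|\lesssim\langle v\rangle.$$

*Here $W_\delta$ and $W_z$ are the derivatives of $W$ as a function of $(\delta,z)$.*

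*Proof.* The left side of (10) is at least $\nu$, and its $\nu$-derivative is $1-c^2z/W^2\ge1/3$. This gives a unique $\nu_0\le\delta_0$.

If $|v_0|\le1$, then $\nu_0$ is bounded, so $m_0$ is bounded above and below. If $|v_0|>1$, then $\Gamma\not\equiv1$, so $c^2\ge0$ and $m(\xi)\lesssim1$ for all $\xi\le d$. In both cases $W_0$ is comparable to $\langle v\rangle$, and the integral in $Q$ is bounded.

Now write $\nu=\nu_0+\xi$ and $E(\xi)=\int_0^\xi c^2(\bar s+\nu_0+\xi')\,d\xi'$. Eq. (10) becomes

$$\xi-E(\xi)+\frac12\ln\frac{m_0^2e^{2E(\xi)}+z}{W_0^2}=\delta-\delta_0.$$

On the ball, $|z-z_0|\lesssim d\,W_0^2$. By Lemma 1(a), the left side is thus holomorphic and uniformly bounded on a neighbourhood of $(0,Z_0)$ of uniform size. Its $\xi$-derivative at that point is at least $1/3$.

The implicit function theorem gives a uniform $d$, with $\xi$ small and with $m/m_0$ and $W/W_0$ close to $1$. The remaining bounds follow from

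$$W_\delta=\frac{c^2m^2W}{W^2-c^2z},\qquad W_z=\frac1{2W}\left(1-\frac{c^2m^2}{W^2-c^2z}\right).\qquad∎$$

By Cauchy's estimates, the $Z$-derivatives of these functions obey the same upper bounds on a smaller ball.

### D. Existence for all times

We work with fields whose spatial derivatives are all continuous on $(0,\eta_\infty)\times\Sigma$, and with $h$ symmetric. We use the two norms

$$\|U\|=\sup_\eta\left[\frac{|h|_0+|\chi|_0+|v|_*}{\eta^2}+\frac{|k|_0+|\nabla h|_0}{\eta}\right],$$

$$\|U\|_w=\sup_\eta\frac1\Gamma\left[\frac{|h|_0+|\chi|_0+|v|_0}{\eta^2}+\frac{|k|_0+|\nabla h|_0}{\eta}\right]\le\|U\|.$$

Following Kato [17], we prove boundedness in the first norm and contraction in the second. The ball $\|U\|\le\theta$ is complete for $\|\cdot\|_w$. Indeed, convergence in that norm gives locally uniform convergence of every spatial derivative, which preserves the bound.

#### 1. Size of the sources

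Take $\theta$ small. On the ball,

$$|\delta|_0+|\nabla Z|_1+r|v|_0\lesssim\eta^2\|U\|,\qquad |v|_0\lesssim\Gamma\eta^2\|U\|.\tag{16}$$

By Lemmas 2(c) and 3, the functions $b^{-1}$, $W_\delta$, $W_zv^i$ and $V^i=v^i/W$ are bounded in $|\cdot|_0$. So are their $Z$-derivatives. We also have

$$\nabla W=W_\delta\nabla\delta+2(W_zv^i)\nabla v_i-(W_zv^i)\,v^j\nabla h_{ij},\tag{17}$$

$$F=V^i\nabla_i\chi+(\partial_ZV^i)\nabla_iZ.$$

The last term of (17) contains the unbounded factor $v^j$. Its $|\cdot|_1$ norm is nevertheless at most a constant times $r|v|_0|\nabla h|_0$, which (16) controls.

Next, $\mathrm{Ric}(b)-\mathrm{Ric}(\gamma)$ is a sum of contractions of $b^{-1}\nabla^2h$ and $b^{-1}b^{-1}\nabla h\nabla h$.

Finally, the second derivatives of $Q$ are $O(\Gamma)$ by Lemma 3. Taylor's formula in $(\delta,v)$ and Lemma 2(c) give

$$|Q|_0\lesssim\Gamma(|\delta|_0+|v|_0)^2,\qquad |\partial_ZQ|_0\lesssim\Gamma(|\delta|_0+|v|_0).\tag{18}$$

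Using Lemma 2(a) and the boundedness of $\eta^2M\Gamma^3$, we obtain

$$\begin{aligned}
|\nabla W|_1+|F|_1&\lesssim\eta^2\|U\|,\\
|b^{-1}\mathrm{Ric}(b)-\gamma^{-1}\mathrm{Ric}(\gamma)|_1&\lesssim\eta\|U\|,\\
|MQ|_0+|\psi'k|_0+|hk|_0&\lesssim\eta^2\|U\|^2.
\end{aligned}\tag{19}$$

#### 2. Differences

Let $\Delta$ denote the difference between two points of the ball, and let $D=\|\Delta U\|_w$. Then

$$|\Delta Z|_0+|\Delta\chi|_0\lesssim\Gamma\eta^2D,\qquad |\Delta k|_0+|\nabla\Delta h|_0\lesssim\Gamma\eta D.$$

The ball is convex, so we may apply the mean value formula to each coefficient above. Each bounded coefficient changes by $O(|\Delta Z|_0)$. The last term of (17) contributes at most a constant times

$$r\big(|\Delta Z|_0|v|_0|\nabla h|_0+|\Delta v|_0|\nabla h|_0+|v|_0|\nabla\Delta h|_0\big)\lesssim\Gamma\eta^2D.$$

By (18), $|M\Delta Q|_0\lesssim\theta M\Gamma^3\eta^4D$. Hence

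$$\begin{aligned}
|\Delta\nabla W|_1+|\Delta F|_1&\lesssim\Gamma\eta^2D,\\
|\Delta(b^{-1}\mathrm{Ric}(b))|_1&\lesssim\Gamma\eta D,\\
|M\Delta Q|_0+|\Delta(\psi'k)|_0+|\Delta(hk)|_0&\lesssim\theta\,\Gamma\eta^2D.
\end{aligned}\tag{20}$$

#### 3. The fixed point

Write (15) as

$$U=\ell^{-2}U_0+\mathcal LU+\mathcal N(U).$$

Here $U_0$ is the contribution of $-\gamma^{-1}\mathrm{Ric}(\gamma)$ to $k$, and $\|U_0\|\lesssim1$. The linear map $\mathcal L$ consists of two terms: the contribution of $M(1-\bar c^2)\chi I$ to $k$, and that of $\gamma k+k^T\gamma$ to $h$.

By Lemma 2(b) and $M\eta^2\lesssim1$, the map $\mathcal L$ is bounded in both norms. To bound $\nabla h$ we use the second inequality of that lemma, with $|\nabla k|_1\le|k|_0$. Since $\mathcal L$ only sends $\chi$ to $k$ and $k$ to $h$, we have $\mathcal L^3=0$.

Lemma 2(b), together with (19) and (20), gives

$$\|\mathcal N(U)\|\lesssim(\ell^{-1}+\|U\|)\|U\|,\qquad \|\Delta\mathcal N\|_w\lesssim(\ell^{-1}+\theta)\|\Delta U\|_w.$$

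Take $\theta=C_*\ell^{-2}$, with $C_*$ large and fixed. For all large $\ell$, the map

$$U\mapsto(1+\mathcal L+\mathcal L^2)\big(\ell^{-2}U_0+\mathcal N(U)\big)$$

preserves the ball and is a contraction in $\|\cdot\|_w$. Its fixed point solves (11)–(14), and these equations make it smooth in time. Moreover,

$$\|U\|\lesssim\ell^{-2},\qquad |\chi|_0+|v|_*\lesssim\ell^{-3},\qquad |\psi+\ell^{-2}fR_\gamma|_0\lesssim\ell^{-3},\tag{21}$$

where $f(\eta)=\int_0^\eta\mathcal G(\eta,\eta')\,d\eta'>0$.

### E. The remaining field equations

We first check that $k$ has its intended meaning. Eq. (13) gives $e^{2\psi}=\det b/\det\gamma$. By (13) and (14), the tensor $\Xi=bk-k^Tb$ obeys

$$(a^2\Xi)'=(a^2\Xi)k+k^T(a^2\Xi)-\psi'a^2\Xi.$$

The coefficients are bounded and $a^2\Xi\to0$ at the big bang. Thus $\Xi=0$ and $k=\frac12b^{-1}b'$.

By (15), $v$ is a spatial gradient. Together with (12), this shows that the one-form $\mu u_\nu dx^\nu$ is closed. Since $nu^\mu$ is conserved and $dP=n\,d\mu$, the effective energy-momentum tensor is conserved.

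Let $\mathcal E_{\mu\nu}$ be the difference between the two sides of (1). It is divergence-free, and the spatial Ricci equations give $\mathcal E_{ij}=\mathcal E_{00}\hat g_{ij}$. In terms of $X=a^2\mathcal E_{00}$ and $Y_i=a\mathcal E_{0i}/\ell$, its divergence equations read

$$X'+(4\mathcal H+2\psi')X=\ell^{-1}\operatorname{div}_bY,\qquad Y'+(2\mathcal H+\psi')Y=\ell^{-1}\nabla X.\tag{22}$$

Near $\eta=0$, the Gauss and Codazzi equations give

$$X=\tfrac12\ell^{-2}R_b+2\mathcal H\psi'+O\big(|k|^2+M|\delta|+M|v|^2\big),\qquad Y=O\big(|\nabla k|+|k|+M|v|\big).$$

Both are bounded there, because $\mathcal H\sim2/\eta$ and $M\sim6/\eta^2$. Consequently

$$\mathcal W=a^4\int_\Sigma\big(X^2+b^{ij}Y_iY_j\big)\,d\mathrm{vol}_b$$

tends to zero at the big bang.

In $\mathcal W'$, the spatial derivatives from (22) cancel after an integration by parts, and the terms containing $\mathcal H$ are nonpositive. Thus $\mathcal W'\le C\mathcal W$, so $\mathcal W\equiv0$. We recover $\rho$ from $n$, and all components of Eq. (1) hold.

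### F. Cosmological parameters

We now prove the four claims of Theorem 2.

**(i)** The bound on $h$ is part of (21). As $t\to0$ we have $\nu\to0$ uniformly, so $n$ and $\rho$ diverge.

**(ii)** Since $\nu\le\delta\lesssim1$, we have $n\to0$ uniformly as $t\to\infty$, and so $\rho\to\rho_\infty$. Also $\Theta=HI+k/a\to H_\infty I$.

In particular, $\Theta$ is positive at late times. Along a future-directed causal geodesic with affine parameter $\tau$, the quantity $dt/d\tau$ is then nonincreasing. As $\Sigma$ is compact, the geodesic is future complete.

**(iii)** Direct differentiation gives

$$aH_{\rm loc}=\mathcal H+\tfrac13\psi',\qquad q_{\rm loc}\,(aH_{\rm loc})^2=q\mathcal H^2-\tfrac13(\psi''+\mathcal H\psi')-\tfrac19\psi'^2.$$

By (19) and (21), $|\psi'|\lesssim\ell^{-2}$ and $|S|\lesssim\ell^{-2}\Gamma$ pointwise. The trace of (14) and Lemma 1(d) then give $|\psi''|\lesssim\ell^{-2}\mathcal H$. Since $\mathcal H$ is bounded below, the uniform estimate follows.

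Outside a small interval around its simple zero, $q$ is bounded away from zero. Inside that interval, all spatial derivatives of $U$ are $O(\ell^{-2})$, and by (11)–(14) so are its time derivatives. Hence $\dot q_{\rm loc}=\dot q+O(\ell^{-2})\ne0$ there, and $q_{\rm loc}$ has exactly one zero.

**(iv)** The speed of the dust is $\sqrt z/W$. If $K\le1/3$, then $\Gamma\equiv1$, and (21) gives the claim.

Let $K>1/3$. Then $\Gamma\to\infty$ and $a\bar\mu\lesssim1/\Gamma$. From (21) we have the pointwise bounds

$$|v|+|\nabla v|+|\nabla\delta-\ell^{-2}f\nabla R_\gamma|\lesssim\ell^{-3}\Gamma,\qquad |\delta|+|\nabla h|\lesssim\ell^{-2}.$$

Lemma 3 gives $|W_\delta-\bar c^2|\lesssim|\delta|+|v|$. Substitution in (17) yields

$$|\nabla W-\ell^{-2}\bar c^2f\nabla R_\gamma|\lesssim\ell^{-3}\Gamma^2.$$

We integrate (12) and use $\int\Gamma\,d\eta<\infty$ once more. The result is

$$\lim_{t\to\infty}a\bar\mu v=\ell^{-3}\left(\int_0^{\eta_\infty}a\bar\mu\,\bar c^2f\,d\eta\right)\nabla R_\gamma+O(\ell^{-4}).$$

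The integral is finite and positive, so the limit is nonzero wherever $|\nabla R_\gamma|>C/\ell$. Since $a\bar\mu\to0$, we get $|v|\to\infty$ at those points. As $m$ is bounded, the speed tends to $1$.

Finally, $v$ is a gradient on a closed manifold, so it has zeros on every slice. This completes the proof of Theorem 2. ∎

## IV. Discussion and Conclusion

In this paper, we have proved that exponential $f(R,T)$ gravity drives a dust universe from deceleration to acceleration, both with and without symmetry.

Theorem 1 replaces the numerical fits of Ref. [3] by an exact solution. It shows that every $\alpha>0$ is allowed and that only the product $\alpha\beta$ decides the fate. At strong negative coupling it reveals a finite-time singularity and a second de Sitter state, in which the dust density stays constant.

The exact solution also corrects two earlier descriptions. For $\alpha=1$ and $|\beta|\le9.4$, the final Hubble rate is $1/\sqrt6\approx0.408$. The fitted rates $0.621$ and $0.783$ of Ref. [3] therefore cannot describe late times. The hybrid law $a\propto t^{2/3}e^{\kappa t}$ of Ref. [4], with $\kappa>0$, does not solve (4). It would give $P=O(1/t)$ and $\varepsilon=O(|\ln t|/t)$ as $t\to0$, whereas $H^2\sim4/(9t^2)$.

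Theorem 2 carries the whole history over to arbitrary analytic geometry on any closed three-manifold. For $\alpha=1$ it applies to every $\beta>-32\pi/9\approx-11.2$, which contains the range of Ref. [3]. Within that range, $\beta=-8\pi/3\approx-8.38$ is the exact threshold below which the dust becomes ultrarelativistic. Even then, the local expansion follows the Friedmann solution at all times.

The existence proof uses only the properties listed in Lemma 1. It therefore applies to any model $R+f(T)$, and to any barotropic fluid in GR, that has them.

Our results have definite limits. Theorem 2 concerns irrotational solutions with analytic, long-wavelength data at the big bang, and is not a stability theorem for arbitrary smooth perturbations. For $\beta>0$ such stability should not be expected, since $c^2<0$ amplifies short wavelengths. We have not treated inhomogeneous solutions with $K\ge2/3$, nor the scalar field sector of Ref. [3]. Nor does existence imply observational viability, since the growth of structure strongly restricts the sound speed [6,18].

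## References

[1] A. G. Riess et al., Astron. J. 116, 1009 (1998); S. Perlmutter et al., Astrophys. J. 517, 565 (1999).

[2] T. Harko, F. S. N. Lobo, S. Nojiri and S. D. Odintsov, Phys. Rev. D 84, 024020 (2011).

[3] G. Ribeiro, R. Sfair, P. H. R. S. Moraes, J. R. L. Santos and A. de Souza Dutra, arXiv:1911.02669.

[4] P. H. R. S. Moraes, P. K. Sahoo and S. K. J. Pacif, arXiv:1905.00417.

[5] A. P. Jeakel, J. Pinheiro da Silva and H. Velten, arXiv:2303.15208.

[6] *Selecting energy-momentum trace dependent gravity theories with LSS*, arXiv:2403.07130.

[7] S. B. Fisher and E. D. Carlson, Phys. Rev. D 100, 064059 (2019).

[8] E. M. Lifshitz and I. M. Khalatnikov, Adv. Phys. 12, 185 (1963).

[9] K. Anguige and K. P. Tod, Ann. Phys. 276, 257 (1999); K. P. Tod, Class. Quantum Grav. 24, 2415 (2007).

[10] I. Rodnianski and J. Speck, J. Eur. Math. Soc. 15, 2369 (2013); J. Speck, Selecta Math. 18, 633 (2012); C. Lübbe and J. A. Valiente Kroon, Ann. Phys. 328, 1 (2013); M. Hadžić and J. Speck, arXiv:1309.3502; T. A. Oliynyk, arXiv:1505.00857.

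[11] C. Liu and C. Wei, arXiv:1810.11788.

[12] A. D. Rendall, arXiv:gr-qc/0312020.

[13] G. Fournodavlos, E. Marshall and T. A. Oliynyk, arXiv:2404.06789.

[14] T. A. Oliynyk, *On the fractional density gradient blow-up conjecture of Rendall*, Commun. Math. Phys. (2024).

[15] E. Marshall, arXiv:2607.11375.

[16] P. D. Lax, Commun. Pure Appl. Math. 6, 231 (1953); C. Wagschal, J. Math. Pures Appl. 58, 309 (1979).

[17] T. Kato, Arch. Ration. Mech. Anal. 58, 181 (1975).

[18] H. B. Sandvik, M. Tegmark, M. Zaldarriaga and I. Waga, Phys. Rev. D 69, 123524 (2004).
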